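\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SW}{SW}

\begin{document}

\title[Definite surfaces and nonorientable geography]{Definite surfaces and the nonorientable geography of $T(2,n)$ and $T(3,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen determined the pairs $(e,h)$ of normal Euler number and first Betti number of nonorientable surfaces in $B^4$ bounded by $T(2,n)$ and $T(3,n)$, apart from certain pairs on one line. For $T(2,n)$ we show that every undecided pair with $n\le 5h+4$ is realizable, which asymptotically settles four fifths of them. For $T(3,n)$ we show that no undecided pair is realizable when $n\equiv 7,8 \pmod{12}$; the case $n\equiv 8$ is new. For all remaining $n\geq 13$ we use instantons to reach the same conclusion, conditionally on the degree zero case of Witten's formula for Donaldson invariants. Feehan and Leness have proved that formula for the manifolds in question, subject to a gluing hypothesis.
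\end{abstract}

\maketitle

\section{Introduction}

A connected nonorientable surface $F\subset B^4$ whose boundary is a knot has two basic invariants: its first Betti number $h(F)$ and its normal Euler number $e(F)$. All surfaces in this paper are smooth.

\begin{defn}
A pair $(e,h)$ is \emph{realizable} for a knot $K$ if it equals $(e(F),h(F))$ for some such surface with $\partial F=K$.
\end{defn}

\begin{question}[Allen \cite{allen}]
Which pairs are realizable for a given knot?
\end{question}

Allen answered this for the torus knots $T(2,n)$ and $T(3,n)$, except for the following pairs on the line $e=2\sigma(K)+2h$:
\begin{enumerate}
\item[(a)] for $T(2,n)$, those with $1\le h\le n-1$ if $n\equiv1\pmod 4$, and those with $3\le h\le n-1$ if $n\equiv 3\pmod 4$;
\item[(b)] for $T(3,n)$ with $n\geq 7$, those with $h\ge1$ if $n\equiv 1\pmod 6$, and those with $h\ge 3$ if $n\equiv2\pmod 6$.
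\end{enumerate}
She conjectured that none of these is realizable. Sato \cite{sato} found counterexamples for $T(2,5)$ and $T(2,9)$. Our first result is that most pairs in (a) are realizable.

\begin{thm}\label{thm2}
For $T(2,n)$, every pair $(2-2n+2h,h)$ in \textup{(a)} with $n\le 5h+4$ is realizable.
\end{thm}

\noindent Fewer than $n/5$ of the $n-1$ or $n-3$ pairs in (a) remain undecided. None remains for $n=5,7,9,11,15,19$.

For $T(3,n)$ our results go the other way. Put $e_0=-4n+2+4\lfloor n/3\rfloor$.

\begin{thm}\label{thm3}
If $n\equiv 7$ or $8\pmod{12}$, the realizable pairs for $T(3,n)$ are exactly
\begin{equation}\label{wedge}
(e_0\pm 2m,\;1+m+2l),\qquad m,l\ge0 .
\end{equation}
\end{thm}

\noindent The case $n\equiv 7$ is due to Konno, Miyazawa and Taniguchi \cite{kmt}; see Section~\ref{earlier}. The two remaining residue classes need a different idea, and there our result is conditional.

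\begin{thm}\label{thmW}
Assume that Witten's formula \eqref{witten} holds for abundant four-manifolds of Seiberg--Witten simple type with $b_1=0$ and $b^+=3$. Then for every $n\ge4$ prime to $3$, the realizable pairs for $T(3,n)$ are exactly those in \eqref{wedge}.
\end{thm}

\noindent Feehan and Leness derived this case of Witten's formula from an analytic hypothesis on the gluing of $SO(3)$ monopoles (Theorem~\ref{FL}). We know of no published proof of that hypothesis, so we do not claim Allen's conjecture unconditionally for $n\equiv1,2\pmod{12}$. The assumption is used only in Section~\ref{last}.

We expect Theorem~\ref{thm2} to be sharp.

\begin{conj}\label{sharp}
If $n>5h+4$, then $(2-2n+2h,h)$ is not realizable for $T(2,n)$.
\end{conj}

\section{Background}

We first describe earlier work, and then collect the results used in the proofs.

\subsection{Earlier work}\label{earlier}
Allen's obstructions come from the signature, the Arf invariant and the Upsilon invariant. Sabloff \cite{sabloff} later solved the geography problem for another class of torus knots.

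The number $5h+4$ has a precedent. Ballinger \cite{ballinger} constructed spheres of square $5m-1$ in $\#^m\mathbb{CP}^2$, whose complements are definite fillings of lens spaces with $b_2=m-1$. Theorem~\ref{thm2} shows that fillings of this size also occur as branched covers of $B^4$.

Konno, Miyazawa and Taniguchi \cite{kmt} studied (b) using their real Fr\o yshov invariant $\delta_R$. They state non-realizability for all $n\equiv1\pmod 6$. However, their criterion requires $\delta_R<0$, and their formula $\delta_R(T(3,n))=-\bar\mu(\Sigma(2,3,n))/2$ gives zero for $n\equiv1\pmod{12}$. We therefore count only $n\equiv7\pmod{12}$ as known. Our proof of Theorem~\ref{thm3} borrows their idea of composing the covering involution with conjugation, but needs only Seiberg--Witten invariants of closed manifolds. Real Fr\o yshov invariants of even torus knots have since been computed \cite{kpt,jo}, and may well give another route to the case $n\equiv8$.

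\subsection{Definite surfaces}
Let $F\subset B^4$ be a connected surface bounded by a knot $K$. Write $\Sigma(F)$ for the double branched cover and $\tau$ for its covering involution. The group $H_1(\Sigma(F))$ is finite of odd order, $\tau$ acts as $-1$ on $H_2(\Sigma(F);\Q)$, and
\begin{equation}\label{GL}
b_2(\Sigma(F))=h(F),\qquad \sign\Sigma(F)=\sigma(K)-\tfrac12e(F);
\end{equation}
see \cite{massey,gl}. We call $F$ \emph{definite} if $\Sigma(F)$ is negative definite. By \eqref{GL}, this means that $e(F)=2\sigma(K)+2h(F)$. So the pairs in (a) and (b) concern definite surfaces.

The signatures we need are
\[
\sigma(T(2,n))=1-n,\qquad \sigma(T(3,6k+1))=-8k,\qquad \sigma(T(3,6k+2))=-8k-2 .
\]
Allen's M\"obius band for $T(3,6k+2)$ has $e=e_0=-16k-6$, so its cover is positive definite.

\subsection{Gauge-theoretic invariants}
Let $X$ be a closed oriented four-manifold with $b_1=0$ and no $2$-torsion in homology. Put $\chi_h=(\chi+\sign)/4$ and $c_1^2=2\chi+3\sign$. We identify homology with cohomology.

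\subsubsection{Seiberg--Witten invariants}
For $c\in H^2(X)/\text{torsion}$, let $\SW_X(c)$ be the sum of the Seiberg--Witten invariants of the spin$^c$ structures with first Chern class $c$. When $b^+>1$, the \emph{basic classes} are the first Chern classes of spin$^c$ structures with nonzero invariant. They form a finite set preserved by orientation-preserving diffeomorphisms. Such diffeomorphisms preserve $\SW_X$ up to sign, and $\SW_X(-c)=(-1)^{\chi_h}\SW_X(c)$ \cite{morgan}.

Let $f\subset X$ be an embedded torus of square zero which is nonzero in rational homology. We use three further facts.
\begin{enumerate}
\item[(S1)] If $b^+>1$, every basic class satisfies $c\cdot f=0$ and $c^2=c_1^2(X)$ \cite{os}. The second condition is called \emph{simple type}.
\item[(S2)] If $b^+=1$, there are two chambers, with invariants $\SW^\pm_X$. For each spin$^c$ structure with $c^2=c_1^2(X)$, the two invariants differ by $\pm1$ \cite{km,morgan}.
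\item[(S3)] If $b^+=1$, the Seiberg--Witten series of the fiber sum $X\#_fE(1)$, with rim tori set to zero, is
\[
\pm\big(\exp(f)-\exp(-f)\big)\sum_{c\cdot f=0}\SW^+_X(c)\exp(c).
\]
See \cite[\S5]{fs}, and \cite{taubes} for manifolds that are not simply connected.
\end{enumerate}

\subsubsection{Donaldson invariants}
Suppose that $b^+\ge3$ is odd, and that $w\in H^2(X)$ satisfies $w^2+3\chi_h\equiv0\pmod4$. Let $D^w_X$ be the Donaldson invariant of degree zero. If no flat $SO(3)$ bundle has $w_2\equiv w$, this is the signed count of the zero-dimensional moduli space of $SO(3)$ instantons with $w_2\equiv w$. In degree zero, Witten's formula reads
\begin{equation}\label{witten}
D^w_X=2^{\,2-\chi_h+c_1^2}\sum_c(-1)^{(w^2+c\cdot w)/2}\SW_X(c).
\end{equation}
One calls $X$ \emph{abundant} if the orthogonal complement of its basic classes contains a hyperbolic summand.

\begin{thm}[Feehan--Leness {\cite[Main Theorem 1.2]{fl}}, \cite{fl2}]\label{FL}
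Assume the gluing hypothesis \cite[Hypothesis 3.1]{fl}. Then \eqref{witten} holds whenever $X$ is abundant and of simple type.
\end{thm}

\section{Band moves on two-bridge links}

Write $\langle(a,b),(c,d)\rangle=ad-bc$ and $\nu=(0,1)$. For a primitive vector $\mu=(p,q)$, let $L(\mu)=L(-\mu)$ be the two-bridge link of slope $p/q$. We normalize so that $L(n,1)=T(2,n)$; then $L(0,1)$ is the two-component unlink. The double branched cover of $L(\mu)$ is the union of two solid tori with meridians $\mu$ and $\nu$. If $p\ne0$, its first homology has order $|p|$.

Inserting a half twist along an arc of slope $\gamma$ in the bridge sphere is a band move. It changes $L(\mu)$ to $L(\mu')$, where
\[
\mu'=(p',q')=\mu+\epsilon\langle\gamma,\mu\rangle\gamma ,
\]
and $\epsilon=\pm1$ is the handedness of the twist. We call this the move $(\gamma,\epsilon)$. As in the Montesinos trick, the double branched cover of the band is a $2$-handle attached along the curve $\gamma$ on the Heegaard torus. Its framing differs from the torus framing by one.

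\begin{lem}\label{move}
If $\epsilon pp'>0$, this $2$-handle cobordism is negative definite with $b_2=1$.
\end{lem}

\begin{proof}
Write $\gamma$ as a rational combination of the two meridians. This shows that its linking number with a parallel copy on the torus is $\pm\lambda$, where $\lambda=\langle\gamma,\mu\rangle\langle\gamma,\nu\rangle/p$. So the core of the handle, capped off rationally, has square $\pm\lambda\pm\epsilon$. Both signs depend only on orientation conventions.

The absolute value of this square is the ratio of the orders of the first homology groups, namely $|p'/p|=|1+\epsilon\lambda|$. Hence the two signs agree, and the square is $\delta\epsilon p'/p$ for a universal sign $\delta$. The move $((1,0),+1)$ from $T(2,1)$ to $T(2,2)$ builds the positive Hopf band, whose cover has intersection form $(-2)$. Therefore $\delta=-1$.
\end{proof}

Let $A_h$ be the set of integers $n\ge1$ such that $T(2,n)$ bounds a surface without closed components whose cover is negative definite with $b_1=0$ and $b_2=h$. Even $n$ and disconnected surfaces are allowed. Clearly $1\in A_0$.

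\begin{lem}\label{steps}
If $n\in A_h$, then $n$, $n+1$ and $n+4$ lie in $A_{h+1}$.
\end{lem}

\begin{proof}
For $n$, take the connected sum with the standard projective plane whose cover is $\overline{\mathbb{CP}}{}^2$. The move $((1,0),+1)$ takes $(n,1)$ to $(n+1,1)$. The move $((n+2,1),-1)$ takes $(n,1)$ to $-(n+4,1)$. Lemma~\ref{move} applies to both.
\end{proof}

\begin{exmp}\label{seven}
Two disks bounded by $L(0,1)$ have cover $S^1\times B^3$. The move $((2,1),-1)$ takes $(0,1)$ to $-(4,1)$. The new cover has one $1$-handle and one $2$-handle, and its boundary is a rational homology sphere. So it is a rational ball, and $4\in A_0$.

Adding three crossings gives $7\in A_3$. By \eqref{GL}, the resulting surface for $T(2,7)$ has $(e,h)=(-6,3)$. It is nonorientable because $e\ne0$. Adding projective planes realizes the other three pairs in (a), which completes the geography of $T(2,7)$.
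\end{exmp}

\section{Proof of Theorem \ref{thm2}}

\begin{lem}\label{five}
For every $h\ge0$ we have $5h+4\in A_h$.
\end{lem}

\begin{proof}
Put $\mu_i=(i(4i+5),\,i+1)$ and $\gamma_i=(4i-1,1)$, so that $\mu_0=(0,1)$. For $i\geq1$,
\[
\langle\gamma_i,\mu_{i-1}\rangle=2i+1,\qquad \mu_{i-1}-(2i+1)\gamma_i=-\mu_i .
\]
For $\gamma=(4h+2,1)$,
\[
\langle\gamma,\mu_h\rangle=h+2,\qquad \mu_h-(h+2)\gamma=-(5h+4,1).
\]
So $h+1$ moves with $\epsilon=-1$ lead from the unlink through $L(\mu_1),\dots,L(\mu_h)$ to $T(2,5h+4)$. After the first move the cover is a rational ball, as in Example~\ref{seven}. Each of the other $h$ moves has $p>0>p'$, so Lemma~\ref{move} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Starting from $1,4\in A_0$, Lemmas~\ref{steps} and~\ref{five} give
\begin{gather*}
A_1\supset\{1,2,4,5,8,9\},\qquad A_2\supset\{1,\dots,14\}\setminus\{7,11\},\\
A_3\supset\{1,\dots,19\}.
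\end{gather*}
By the same lemmas and induction, $A_h\supset\{1,\dots,5h+4\}$ for all $h\ge3$. Hence $n\in A_h$ for every pair in the theorem.

Since $n$ is odd, the corresponding surface is connected. By \eqref{GL}, it has first Betti number $h$ and $e=2-2n+2h$. If $h\le n-2$, then $e\neq0$, so the surface is nonorientable. For $h=n-1$, add a projective plane to the surface with $h=n-2$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{setup}

By Allen's results, Theorems~\ref{thm3} and~\ref{thmW} follow once we exclude definite surfaces for $T(3,6k+1)$ and $T(3,6k+2)$, for the relevant $k\ge1$.

Adding two crossings to the standard braid gives an orientable genus one cobordism from $T(3,6k+1)$ to $T(3,6k+2)$. Attaching it to a surface preserves $e$, raises $h$ by two and lowers $\sigma$ by two. So it preserves definiteness, and we need only treat the second knot.

\emph{In this section and the next, we suppose that $n=6k+2$ with $k\ge1$, and that $F$ is a definite surface bounded by $T(3,n)$.} Put $W=\Sigma(F)$ and $r=h(F)-2$.

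\begin{lem}\label{lattice}
We have $r\geq 0$. The lattice $H_2(W)/\textup{torsion}$ is the orthogonal sum of an even lattice of rank two and determinant $3$, and the span of pairwise orthogonal classes $v_1,\dots,v_r$ of square $-1$.
\end{lem}

\begin{proof}
Let $W'$ be the cover of Allen's M\"obius band. For both $W$ and $W'$, the order of the first homology of the boundary is a square times the absolute value of the determinant of the intersection form. That order is $\det T(3,n)=3$, so both determinants are $\pm3$.

The closed manifold $W\cup-W'$ is negative definite, so its form is diagonal by Donaldson's theorem \cite{don87}. In a suitable basis the generator coming from $-W'$ is $(1,1,1,0,\dots,0)$. Its orthogonal complement has the stated form. This complement contains the lattice of $W$, which has the same rank and determinant, so the two are equal.
\end{proof}

\subsection{Closing up}
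Present the elliptic surface $E(N)$ as $y^2=x^3+g(u)$, where $g$ has $6N$ simple roots. There is a cusp fiber over each root. Let $f$ be a regular fiber.

The involution $\tau\colon y\mapsto -y$ acts as $-1$ on regular fibers, and its quotient is a ruled surface. It fixes the zero section $S$ and the curve $C=\{y=0\}$, which has $C\cdot f=3$. The canonical class is $(N-2)f$, so
\begin{equation}\label{fixed}
\chi(S)+S^2=2-N,\qquad \chi(C)+C^2=3(2-N).
\end{equation}

Let $\Delta$ be a disk in the $u$-sphere containing exactly $n$ roots. For large $a$, the branch curve meets the ball $\{u\in\Delta,\ |x|\le a\}$ in a Milnor fiber of $T(3,n)$, which has $h=12k+2$ and $e=0$. Replace this Milnor fiber by $F$ and take the double branched cover again. We keep the names $\tau$, $S$ and $C$.

Let $V$ be the part of the new cover lying over $\Delta$. It is the union of $W$ and a $2$-handle whose cocore is $S\cap V$, and
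\[
H_2(V)=H_2(W)\oplus\Z f .
\]
By \eqref{GL}, the replacement changes $\chi$ by $r-12k$ and the signature by $8k-r$. Normal Euler numbers are halved in the cover, so it changes $\chi(C)+C^2$ by
\begin{equation}\label{defect}
12k+2-h(F)+\tfrac12e(F)=4k .
\end{equation}

For $i=1,2$, let $X_i=V\cup V_i'$ be the result of making this replacement in $E(k+i)$. Then $X_2=X_1\#_fE(1)$. The pieces $V_1'$ and $V_2'$ are elliptic fibrations over a disk with $4$ and $10$ cusps, and are simply connected. So $H_1(X_i)$ is a quotient of $H_1(W)$ and has odd order. Moreover,
\[
b^+(X_i)=2i-1,\qquad \chi_h(X_i)=i,\qquad c_1^2(X_i)=-r,\qquad S^2=-k-i .
\]

The pieces $V_1'$ and $V'_2$ contain the Milnor fibers $M_1$ and $M_2$ of $y^2=x^3+u^4$ and $y^2=x^3+u^{10}$. The form of $M_1$ is $-E_6$. The form of $M_2$ is nondegenerate of rank $18$. It contains the Milnor lattice $-E_8\oplus 2H$ of $y^2=x^3+u^7$, where $H$ is the hyperbolic plane. Counting ranks gives an orthogonal splitting
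\begin{equation}\label{split}
H_2(X_i;\Q)=H_2(W;\Q)\oplus\langle S,f\rangle\oplus H_2(M_i;\Q).
\end{equation}
In either manifold, put $c_j=v_1+\dots+v_r+jf$ for $j\in\Z$.

\subsection{The basic classes}

\begin{lem}\label{basic}
The manifold $X_2$ is abundant and of simple type. Modulo torsion, each basic class has the form $\pm v_1\pm\dots\pm v_r+jf$ with $j\equiv k\pmod2$.
\end{lem}

\begin{proof}
Let $c$ be a basic class. By (S1), $X_2$ has simple type, $c\cdot f=0$ and $c^2=-r$.

The lattice of $M_2$ has a basis of embedded $(-2)$-spheres with connected Dynkin diagram. The reflections in these spheres are induced by diffeomorphisms of $X_2$, and the group they generate acts irreducibly on $H_2(M_2;\R)$. This group is infinite, because the invariant form is indefinite. A nonzero finite orbit would span $H_2(M_2;\R)$ and force the group to be finite. Since there are finitely many basic classes, $c$ vanishes on $H_2(M_2)$. In particular, $X_2$ is abundant.

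By \eqref{split}, $c=c_W+jf$ with $c_W\in H_2(W;\Q)$ and $c_W^2=-r$. Each $c\cdot v_i$ is odd and $W$ is negative definite, so $c_W=\sum\pm v_i$. Finally, $j=c\cdot S\equiv S^2\equiv k\pmod 2$.
\end{proof}

\begin{lem}\label{odd}
The sum $\sum_j\SW_{X_2}(c_j)$ is odd.
\end{lem}

\begin{proof}
We first work in $X_1$, with $j\equiv k+1\pmod2$. The integral lattices of the summands in \eqref{split} have determinants $\pm3$, $-1$ and $3$, so their sum has index $3$. Checking on this sublattice with Lemma~\ref{lattice} shows that $c_j$ is characteristic. Its square is $-r$, so its moduli spaces have expected dimension zero. It comes from an odd number of spin$^c$ structures. Writing $a_j^\pm=\SW^\pm_{X_1}(c_j)$, we see from (S2) that $a_j^+-a_j^-$ is odd.

Fix a metric, with self-dual harmonic form $\omega$, and a small perturbation. Since $f\cdot\omega\ne0$, the a priori curvature bound shows that there are no solutions for large $|j|$. The chamber containing the perturbation is determined by the sign of $c_j\cdot\omega$, and this sign is opposite for $j\gg0$ and $j\ll0$. Hence $a_j^+$ vanishes at one end and $a_j^-$ vanishes at the other. So $a_j^+$ is eventually zero in one direction and eventually odd in the other.

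By (S3) and Lemma~\ref{basic}, $\SW_{X_2}(c_j)\equiv a^+_{j+1}-a^+_{j-1}\pmod2$. The sum over $j$ telescopes to an odd number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here $k$ is odd. The involution $\tau$ negates each $v_i$ and preserves $f$, so it takes $c_j$ to $-c_{-j}$. Hence $\SW_{X_2}(c_j)=\pm\SW_{X_2}(c_{-j})$. By Lemma~\ref{basic}, only odd $j$ contribute to the sum in Lemma~\ref{odd}. Its terms therefore cancel in pairs modulo $2$, which is a contradiction.
\end{proof}

\section{Application of instantons to the geography problem}

When $k$ is even, the class $c_0$ has no partner and the last argument fails. Instead we prove the following, which does not depend on Witten's formula.

\begin{prop}\label{even}
If $w\in H^2(X_2)$ has $w\cdot f$ odd and $w^2\equiv2\pmod4$, then $D^w_{X_2}$ is even.
\end{prop}

We will localize the count to a closed $k$-manifold of $\tau$-invariant connections, whose normal bundle is stably isomorphic to its tangent bundle. The count is then a characteristic number that always vanishes. Involutions on instanton moduli spaces were studied in \cite{wang,ruberman}. The comparison of normal and tangent bundles is modeled on Conner and Floyd's treatment of conjugations \cite{cf}. We use the standard Fredholm, compactness and gluing theory for cylindrical ends with acyclic limits \cite{don02}.

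\subsection{The moduli space}
The monodromy around a cusp is a rotation of order six. So $Y=\partial V$ is a torus bundle whose monodromy has order three. Using the section $S$, write $\pi_1(Y)=\Z^2\rtimes\Z$.

Consider a flat $SO(3)$ bundle on $Y$ with $w_2\cdot f\neq0$. Its holonomy maps $\Z^2$ onto a Klein four-group. The generator of $\Z$ must go to an element that permutes the three involutions in a prescribed cyclic order. There are four such elements, all conjugate under the four-group. So there is exactly one such flat connection $\rho$, and its holonomy group is the tetrahedral group.

We write $\g$ for adjoint bundles. The connection $\rho$ has no nontrivial automorphisms. Also $H^*(f;\g_\rho)=0$, and hence $H^*(Y;\g_\rho)=0$.

The involution $\tau$ lifts uniquely to $\rho$. It acts on $\pi_1(Y)$ by negating $\Z^2$, which leaves the holonomy unchanged, so the lift is the identity over $S\cap Y$. Over a nonzero two-torsion point $\ell/2$ of a fiber, the lift is the holonomy of $\ell$, a rotation by $\pi$. So its trace on $\g_\rho$ is $3$ along $S$ and $-1$ along $C$.

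Give $V$ a $\tau$-invariant metric with a cylindrical end. Let $\B$ be the space of gauge equivalence classes of $SO(3)$ connections on $V$ that are asymptotic to $\rho$ and have $w_2\equiv w|_V$. Stabilizers are trivial, so $\B$ is a Hilbert manifold carrying a universal bundle. Since $\tau$ acts trivially on $H^2(V;\Z/2)$, it acts on $\B$.

For $[A]$ in the fixed set $\B^\tau$, there is a unique lift of $\tau$ preserving $A$, and it is an involution. Both $S\cap V$ and $C\cap V\cong F$ are connected and reach the end. So the traces of the lift on $\g$ are again $3$ and $-1$.

Let $\D_A=d_A^*+d_A^+$. Let $\kappa(A)$ be the Chern--Weil integral of $-p_1/4$, which for an instanton is its normalized energy.

\begin{lem}\label{index}
We have $\ind\D_A=8\kappa(A)-2$. If $[A]\in\B^\tau$, the trace of $\tau$ on the index is $2k$.
\end{lem}

\begin{proof}
The surface $E(3k+1)$ has $3n$ cusps. Make the replacement of Section~\ref{setup} over three disjoint disks. The result $X^*$ is the union of three copies of $V$ and a torus bundle $P$ over a pair of pants.

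The monodromy group of $P$ has order three, so $\rho$ extends to an equivariant flat connection on $P$. Its twisted cohomology vanishes on the fibers, and hence on $P$. So $P$ contributes zero to the equivariant index. Put $A$ on each copy of $V$. By additivity, the equivariant index on $X^*$ is three times that of $\D_A$.

On $X^*$ we have $\chi+\sign=4(3k+1)-12k=4$. The index there is $8\kappa-\frac32(\chi+\sign)=24\kappa(A)-6$, which proves the first claim.

By \eqref{fixed} and \eqref{defect}, in $X^*$ we have
\[
\chi(S)+S^2=1-3k,\qquad \chi(C)+C^2=3(1-3k)+12k=3+3k .
\]
In the Lefschetz formula \cite{as}, a fixed surface $G$, orientable or not, contributes
\[
-\tfrac12\operatorname{tr}(\tau|\g_G)\,\big(\chi(G)+G^2\big).
\]
There is no curvature term, because the eigenbundles of $\tau$ in $\g|_G$ are real and so have no Chern character in degree two. The trace on $X^*$ is therefore
\[
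-\tfrac12\big(3(1-3k)-(3+3k)\big)=6k.\qedhere
\]
\end{proof}

From now on, restrict $\B$ to the components of index zero. Let $\mathcal M\subset\B$ be the set of instantons.

\begin{lem}\label{compact}
The space $\mathcal M$ is compact.
\end{lem}

\begin{proof}
By Lemma~\ref{index}, its points have $\kappa=1/4$. A bubble carries $\kappa\ge1$. A nonflat instanton on $\R\times Y$ that could break off has limit $\rho$ at both ends, so it defines a bundle on $S^1\times Y$. That manifold is spin, so $p_1\equiv w_2^2\equiv0\pmod 2$ for this bundle, and $\kappa\ge1/2$. Hence neither bubbling nor breaking can occur.
\end{proof}

So the Fredholm section $A\mapsto F_A^+$ over $\B$ has a well-defined number of zeros $d(V)\in\Z/2$. We do not assume that it is transverse to zero.

\subsection{The index bundle}
Over $\B^\tau$, the index bundle of $\D$ splits into an invariant part $\Ind^+$ and an anti-invariant part $\Ind^-$. By Lemma~\ref{index}, their ranks are $k$ and $-k$.

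\begin{lem}\label{real}
Let $Z$ be a compact connected manifold mapping to $\B^\tau$. Then $\Ind^+$ and $\Ind^-$ are equal in the reduced group $\widetilde{KO}(Z)$.
\end{lem}

\begin{proof}
Write $\R_-$ for the sign representation of $\Z/2$. Write $\mathbf s$ for the equivariant symbol of the uncoupled operator $d^*+d^+$.

\emph{Step 1. Outside a finite invariant set $\Gamma\subset V$, we have $\mathbf s\cong\mathbf s\otimes\R_-$.}

By Lemma~\ref{lattice}, the class dual to $v_1+\dots+v_r$ is characteristic on $V$. The torsion of $H^2(V)$ has odd order, so some odd multiple of this class is negated by $\tau$. The corresponding spin$^c$ structure is taken to its conjugate. Hence $\tau$ lifts to an antilinear isometry $I$ of the spinor bundles $\mathbb S^\pm$, compatible with Clifford multiplication.

As in \cite{kmt}, we can arrange that $I^2=1$. At a fixed point, $I$ is a unit scalar times the product of the quaternionic structure and a spin lift of a rotation by $\pi$. These two commute and each has square $-1$, so $I^2=1$ there. Since $H^1(V;\Z)=0$, we can write $I^2=\exp(i\theta)$ with $\theta$ vanishing at a fixed point. Because $I$ commutes with $I^2$, we have $\theta\circ\tau=-\theta$. Now replace $I$ by $\exp(-i\theta/2)I$.

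Next choose an $I$-invariant section $\phi$ of $\mathbb S^+$ with finite zero set $\Gamma$ in the interior of $V$. To do so, take a transverse section of the real plane bundle $(\mathbb S^+)^I$ over the fixed surfaces. Extend it equivariantly, with invertible normal derivative at its zeros, and make it transverse where the action is free.

Off $\Gamma$, Clifford multiplication on $\phi$ gives real isomorphisms
\[
\Lambda^1\cong\mathbb S^-,\qquad \Lambda^0\oplus\Lambda^+\cong\mathbb S^+ .
\]
They take $\tau$ to $I$ and, up to constant factors, take $\mathbf s$ to the Dirac symbol. Multiplication by $i$ commutes with the Dirac symbol and anticommutes with $I$. This is the required isomorphism.

\emph{Step 2. On the end, and near $\Gamma$, the family of equivariant bundles $\g$ parametrized by $Z$ is constant.}

On the end, each bundle is identified with that of $\rho$. If $p\in\Gamma$ is fixed by $\tau$, join it to the end by a path in the fixed set. Parallel transport along this path commutes with $\tau$, and so trivializes the family equivariantly at $p$. If $p$ is not fixed, use any path, and carry the trivialization to $\tau(p)$ by the lift. These trivializations extend to small balls.

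\emph{Step 3. Excision.}

Fix a member $A_0$ of the family. By Step 2, we can deform the family equivariantly until it agrees with $A_0$ on the end and near $\Gamma$. Closing up with a reversed copy of $(V,A_0)$ changes the index bundle only by a constant. By excision for real equivariant families \cite{as}, the difference
\[
\xi=\Ind\D-\ind\D_{A_0}\in KO_{\Z/2}(Z)
\]
is the index of the symbol class $\mathbf s\otimes([\g]-[\g_{A_0}])$. This class has compact support over $Z\times(\operatorname{int}V\setminus\Gamma)$. By Step 1, it is unchanged on tensoring with $\R_-$. Hence $\xi=\xi\otimes\R_-$, so the invariant and anti-invariant parts of $\xi$ are equal.
\end{proof}

\subsection{Localization}

\begin{lem}\label{zero}
We have $d(V)=0$.
\end{lem}

\begin{proof}
Since $\mathcal M$ is compact, finitely many sections of the bundle of self-dual forms over $\B$ span the cokernel of $d_A^+$ at every point of $\mathcal M$. Adjoin their translates by $\tau$. This gives a finite-dimensional representation $R=R^+\oplus R^-$ and an equivariant bundle map $\psi$ from $\B\times R$ to that bundle.

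Near $\mathcal M\times\{0\}$, the set
\[
\mathcal U=\{([A],z)\in\B\times R: F_A^+=\psi_A(z)\}
\]
is a manifold of dimension $\dim R$ with an involution, and $T\mathcal U=\Ind\D+R$ equivariantly. After shrinking $\mathcal U$, the projection $s\colon\mathcal U\to R$ is proper over a small ball about $0$. Its degree modulo $2$ is $d(V)$.

Let $Z\subset\mathcal U^\tau$ be the preimage of a small regular value of $s\colon\mathcal U^\tau\to R^+$. It is a closed manifold of dimension $k$, possibly empty, and $TZ$ is stably $\Ind^+$. The normal bundle $\mathcal N$ of $\mathcal U^\tau$ in $\mathcal U$ is $\Ind^-+R^-$, of rank $m=\dim R^--k$.

Apply the localization formula \cite{ap} to the pullback under $s$ of the equivariant Thom class of $R$. Write $H^*(B\Z/2;\Z/2)=\Z/2[t]$, and write $\bar w$ for the inverse of the total Stiefel--Whitney class. We obtain
\[
d(V)=\int_Z\frac{t^{\dim R^-}}{t^m+t^{m-1}w_1(\mathcal N)+\dots+w_m(\mathcal N)}
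=\big\langle\bar w_k(\mathcal N),[Z]\big\rangle .
\]
By Lemma~\ref{real}, applied to each component of $Z$, this equals $\langle\bar w_k(TZ),[Z]\rangle$.

Since $k\ge1$, the manifold $Z$ embeds in $\R^{2k}$. The class $\bar w_k(TZ)$ is the top Stiefel--Whitney class of the normal bundle of this embedding, so it vanishes \cite[\S11]{ms}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{even}]
No flat bundle on $X_2$ has $w_2\equiv w$, because $V_2'$ is simply connected and contains a fiber. Since $H^1(X_2;\Z/2)=0$, the full gauge group and the determinant one gauge group give the same moduli space.

Stretch $X_2=V\cup V_2'$ along $Y$. Use small holonomy perturbations on the two pieces to make their moduli spaces regular \cite{don02,kron}. The only possible limit on the neck is $\rho$, which is acyclic and has trivial stabilizer. By the gluing theorem, index zero instantons on $X_2$ correspond to pairs of index zero instantons on the pieces.

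Take pairs whose Stiefel--Whitney classes are the restrictions of $w$. By the Mayer--Vietoris sequence, the glued bundle has $w_2\equiv w$ or $w_2\equiv w+f$. The second class has square $0$ modulo $4$, so it carries no connection of index zero. Therefore $D^w_{X_2}$ is congruent modulo $2$ to $d(V)$ times the corresponding count on $V_2'$. It is even by Lemma~\ref{zero}.
\end{proof}

\subsection{Proof of Theorem \ref{thmW}}\label{last}

\begin{proof}
For $w\in H^2(X_2)$ with $w\cdot f$ odd, put
\[
Q(w)=2^{-r}\sum_c(-1)^{(w^2+c\cdot w)/2}\SW_{X_2}(c).
\]
We claim that $Q(w)$ is an even integer.

If $w^2\equiv2\pmod4$, then Lemma~\ref{basic} and the assumed formula \eqref{witten} give $Q(w)=D^w_{X_2}$, which is even by Proposition~\ref{even}. If $w^2\equiv0\pmod4$, then $Q(w)=-Q(w+f)$, and the first case applies to $w+f$. If $w^2$ is odd, the terms for $c$ and $-c$ cancel. This proves the claim.

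For $J\subset\{1,\dots,r\}$, let $w_J=S-\sum_{i\in J}v_i$. For a basic class $c=\sum\epsilon_iv_i+jf$ we have
\[
(-1)^{(w_J^2+c\cdot w_J)/2}=(-1)^{(S^2+j)/2}\prod_{i\in J}\epsilon_i .
\]
The sum of $\prod_{i\in J}\epsilon_i$ over all $J$ is $2^r$ if every $\epsilon_i=1$, and is zero otherwise. Hence
\[
\sum_JQ(w_J)=\sum_j\pm\SW_{X_2}(c_j).
\]
The left side is even by the claim, and the right side is odd by Lemma~\ref{odd}. So the definite surface $F$ does not exist.
\end{proof}

\section{Further remarks}

Much less than Witten's formula would make Theorem~\ref{thmW} unconditional. By Proposition~\ref{even}, it suffices to show that some degree zero Donaldson invariant of $X_2$ with $w\cdot f$ odd is odd.

\begin{question}
Can this parity statement be proved without the gluing hypothesis of \cite{fl}?
\end{question}

The first pair in (a) left undecided is $(-22,1)$ for $T(2,13)$. Suppose a M\"obius band realized it, and glue its cover to that of the standard M\"obius band. After a choice of orientation, we would get a sphere of class $(3,2)$ in a four-manifold with the intersection form of $\mathbb{CP}^2\#\mathbb{CP}^2$. Ballinger \cite{ballinger} observed that existing invariants could not exclude such a sphere. This suggests that a proof of Conjecture~\ref{sharp} will have to use the involution.

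\begin{question}
Does $T(2,13)$ bound a M\"obius band with normal Euler number $-22$?
\end{question}

\end{document}
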